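\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title[Cluster values: a counterexample]{Cluster values and the bounded
approximation property: a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The main theorem of Carando, Galicer, Muro and Sevilla-Peris
(arXiv:1705.05697) asserts that the \emph{Cluster Value Theorem} holds for the
ball algebra $A_u(B_X)$ whenever $X^*$ has the bounded approximation property.
We show that this assertion is false, so that no proof of it, simpler or
otherwise, can be given. The Cluster Value Theorem fails at the origin, for both
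$A_u(B_X)$ and $H^\infty(B_X)$, for equivalent norms on $\ell_2$ arbitrarily
close to the usual one. The construction is explicit and elementary.

We then give short proofs of two statements that are true. Under the original
hypothesis, the values on a fiber are cluster values from a larger ball, and the
radius obtained is optimal at the origin in the metric case. The original
conclusion holds at every point for $\ell_p$, $1<p<\infty$.
\end{abstract}
\maketitle

\section*{Introduction}

In 1961 the group writing as I.~J.~Schark \cite{Schark} proved that the limit
values of a function of $H^\infty(\D)$ at a point of the circle are exactly the
values of its Gelfand transform on the fiber over that point. Statements of this
kind are called \emph{Cluster Value Theorems}. They follow from the
corresponding Corona Theorem, proved for the disk by Carleson \cite{Carleson},
and so they serve as a first test in settings where the corona problem is open.

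For the open unit ball $B_X$ of a complex Banach space, the question was taken
up by Aron, Carando, Gamelin, Lassalle and Maestre \cite{ACGLM}. They answered it
positively for $H^\infty(B_{c_0})$ and $A_u(B_{\ell_2})$, and for $A_u(B_X)$ at
the origin when $X$ has a shrinking $1$-unconditional basis. Johnson and Ortega
Castillo extended the last result to shrinking reverse monotone decompositions
\cite{JO1}, and reduced the separable problem to $\ell_1$-sums of finite
dimensional spaces \cite{JO2}. The algebra $H_b(X)$ of entire functions of
bounded type was treated in \cite{ACLM}. Carando, Galicer, Muro and Sevilla-Peris
\cite[Theorem 1.1]{CGMS} then stated that the Cluster Value Theorem holds for
$A_u(B_X)$ as soon as $X^*$ has the bounded approximation property. The general
problem is listed as open in \cite{DS}, and we know of no earlier counterexample.

The aim of this note is to show that \cite[Theorem 1.1]{CGMS} is false and to
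prove what can replace it. Theorem~\ref{main} gives a counterexample isomorphic
to Hilbert space, for which the Corona Theorem and the weak \emph{analytic
Nullstellensatz} fail as well. Theorem~\ref{bap} keeps the hypothesis of
\cite{CGMS} and enlarges the ball. Theorem~\ref{lp} keeps the conclusion and
restricts the space.

The counterexample rests on Shamir's secret sharing scheme \cite{Shamir}. The
graph of a polynomial of degree at most $m$ over a finite field determines its
coefficient of degree $m$, but any $m$ points of the graph say nothing about that
coefficient. We store the coefficient in one coordinate of a vector and the graph
in the others. Different graphs are almost disjoint, so the convex hull of these
vectors detects the link between the two parts. A holomorphic polynomial of
degree $m$ does not detect it. Such graphs are used as almost disjoint sets in
\cite{NW} and as almost orthogonal vectors in \cite{DeVore}. The connection
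between secret sharing and lower bounds for polynomial approximation is developed
in \cite{BIVW}.

In Section~\ref{s1} we fix the notation, state the counterexample and locate the
error in \cite{CGMS}. Section~\ref{s2} contains the construction, and
Section~\ref{s3} the positive results. Statement numbers in \cite{CGMS} and
\cite{JO1} refer to the arXiv versions, which are the ones we have examined. For
background on holomorphic functions on Banach spaces, see \cite{Mujica}.

\section{The Cluster Value Problem for $A_u(B_X)$}\label{s1}

Let $\A$ be either $H^\infty(B_X)$, the Banach algebra of bounded holomorphic
functions on $B_X$, or its subalgebra $A_u(B_X)$ of uniformly continuous
functions. We write $\M(\A)$ for its spectrum and $\hat f(\varphi)=\varphi(f)$
for the Gelfand transform. The \emph{fiber} over $z\in\overline{B_{X^{**}}}$ is
the compact set
\[
\M_z(\A)=\{\varphi\in\M(\A):\ \varphi(x^*)=z(x^*)\text{ for all }x^*\in X^*\}.
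\]
For a function $f$ defined on $A\subset X$, the \emph{cluster set} is
\[
Cl_A(f,z)=\bigcap_V\overline{f(V\cap A)},
\]
where $V$ runs over the weak-star neighborhoods of $z$ in $X^{**}$.
Equivalently, it is the set of limits of $f$ along nets in $A$ that converge
weak-star to $z$. We put $Cl(f,z)=Cl_{B_X}(f,z)$. Taking accumulation points of
evaluations in $\M(\A)$ gives
\begin{equation}\label{easy}
Cl(f,z)\subset\hat f(\M_z(\A)),\qquad f\in\A.
\end{equation}
The \emph{Cluster Value Theorem} holds for $\A$ at $z$ if \eqref{easy} is an
equality for every $f\in\A$.

Two standard facts will be used. First, by Cauchy's inequalities, the Taylor
polynomials of $g\in H^\infty(B_X)$ converge to $g$ uniformly on
$r\overline{B_X}$ for each $r<1$. It follows that polynomials are dense in
$A_u(B_X)$. Second, an element of $\A$ that is bounded away from zero is
invertible, so
\begin{equation}\label{range}
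\varphi(g)\in\overline{g(B_X)},\qquad g\in\A,\ \varphi\in\M(\A).
\end{equation}

Our main result is the following.

\begin{theorem}\label{main}
For every $\varepsilon>0$ there is a norm on $\ell_2$ with
\[
(1+\varepsilon)^{-1}\|x\|_2\le\|x\|\le(1+\varepsilon)\|x\|_2
\]
for which $X=(\ell_2,\|\cdot\|)$ has the following property. There are a
continuous $2$-homogeneous polynomial $P$ on $X$ and a number $\gamma<1$ such
that, for both $\A=A_u(B_X)$ and $\A=H^\infty(B_X)$,
\[
Cl(P,0)\subset\gamma\overline{\D}
\qquad\text{and}\qquad
\hat P(\M_0(\A))=\overline{\D}.
\]
\end{theorem}

Here $X^*$ is isomorphic to $\ell_2$, so it has the bounded approximation
property. Thus Theorem~\ref{main} disproves \cite[Theorem 1.1]{CGMS}. The same
space disproves \cite[Corollary 1.2]{CGMS}.

\begin{corollary}\label{null}
For the space $X$ constructed for Theorem~\ref{main}, there are $x^*\in X^*$ and
a polynomial $Q$ of degree two such that $\inf_{B_X}(|x^*|+|Q|)>0$, but
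$x^*g_1+Qg_2=1$ has no solution $g_1,g_2\in H^\infty(B_X)$. Moreover, the
evaluations at points of $B_X$ are dense neither in $\M(A_u(B_X))$ nor in
$\M(H^\infty(B_X))$.
\end{corollary}

Both results are deduced from Theorem~\ref{general} below.

\medskip

Let us explain where the argument of \cite{CGMS} breaks down. For a character
$\varphi$ of $H_b(U)$, write $\varphi\prec A$ if $|\varphi(f)|\le\sup_A|f|$ for
all $f$, and let $\M_{z,A}$ be the set of these characters that lie over $z$.
Lemma~2.2 of \cite{CGMS} claims that if $\hat f(\M_{z,A})$ is always contained in
$Cl_{\tilde A}(f,z)$ for \emph{some} $U$-bounded set $\tilde A$, then it always
equals $Cl_A(f,z)$. The step $ii)\Rightarrow iii)$ of its proof applies a
Nullstellensatz that requires a lower bound on \emph{every} $U$-bounded set, but
the bound is checked only on $A$.

The lemma already fails for $X=U=\C$. All characters are then evaluations, so its
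hypothesis holds. If $A$ is the unit circle, then $\delta_0\prec A$, while
$Cl_A(f,0)$ is empty.

Theorem~\ref{main} shows that allowing only balls does not repair the argument.
Each $\varphi\in\M_0(A_u(B_X))$ restricts to a character of $H_b(X)$ in
$\M_{0,B_X}$, so \cite[Theorem 2.1]{CGMS} fails even for $A=B_X$. By a dilation,
the analogous statement for $H_b(U)$ fails on small balls about the origin
whenever $0\in U\subset X$.

\section{The construction of the counterexample}\label{s2}

We work with $\ell_k$ for an integer $k\ge2$. Only $k=2$ is needed for
Theorem~\ref{main}; larger exponents will give an optimal constant in
Section~\ref{s3}. Fix also $0<t\le1$ and $0<\eta<1$.

For each $m\ge1$, choose a prime $q_m\ge2^km$. Let $W_m$ be the set of
polynomials of degree at most $m$ in $\F_{q_m}[\tau]$, and let $W$ be the
disjoint union of the sets $W_m$. Put
\[
I_m=\{m\}\times\F_{q_m}\times\F_{q_m},\qquad I=\bigcup_{m\ge1}I_m .
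\]
We realize $\ell_k$ as $\ell_k(\{0\}\cup I)$, with unit vectors $e_i$ and
coordinate functionals $e_i^*(x)=x_i$. For $w\in W_m$, let $c(w)\in\F_{q_m}$ be
the coefficient of $\tau^m$ in $w$, and define
\[
\sigma_w=e^{2\pi \mathrm{i}\,c(w)/q_m},\qquad
u_w=q_m^{-1/k}\sum_{a\in\F_{q_m}}e_{(m,a,w(a))},\qquad
v_w=t\sigma_we_0+u_w .
\]
Thus $u_w$ is the indicator of the graph of $w$, normalized so that
$\|u_w\|_k=1$. Let $X$ be $\ell_k$ with the norm
\[
\|x\|=\inf\Big\{\sum_w|\nu_w|+\frac{\|y\|_k}{\eta}\ :\
x=\sum_w\nu_wv_w+y\Big\},
\]
where the sums are finite, $\nu_w\in\C$ and $y\in\ell_k$. Since
$\|v_w\|_k\le1+t$, we have
\begin{equation}\label{equiv}
(1+t)^{-1}\|x\|_k\le\|x\|\le\eta^{-1}\|x\|_k .
\end{equation}
Consider the continuous $k$-homogeneous polynomial
\[
P(x)=\sum_{i\in I}x_i^k .
\]
Note that $\|v_w\|\le1$ and $P(v_w)=1$ for all $w\in W$. Finally, for $s\ge0$ set
\[
\theta(s)=\eta+(1-\eta)
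\Big[2^{-k}+(1-2^{-k})\Big(\frac{1+s}{1+t}\Big)^{k-1}\Big]^{1/k}.
\]
This function is continuous and increasing, and $\theta(s)<1$ for $s<t$.

\begin{theorem}\label{general}
For this space $X$, and for both $\A=A_u(B_X)$ and $\A=H^\infty(B_X)$,
\[
Cl(P,0)\subset\theta(0)^k\,\overline{\D}
\qquad\text{and}\qquad
\hat P(\M_0(\A))=\overline{\D}.
\]
\end{theorem}

The proof takes one lemma for each assertion. The first says that $|P|$ stays
away from $1$ on the part of the ball where $x_0$ is small.

\begin{lemma}\label{small}
If $x\in B_X$, then $|P(x)|\le1$ and $|P(x)|\le\theta(|x_0|)^k$.
\end{lemma}

\begin{proof}
Write $x=\sum_w\nu_wv_w+y$ with $S:=\sum_w|\nu_w|\le1$ and
$\|y\|_k\le\eta(1-S)$. Let $M=\max_w|\nu_w|$. Isolating a largest term in the
coordinate $x_0$, we get
\begin{equation}\label{max}
|x_0|\ge tM-t(S-M)-\|y\|_k\ge tM-(S-M)-(1-S)=(1+t)M-1 .
\end{equation}

Let $N=\|\sum_w\nu_wu_w\|_k$, so that $N\le S$. Two different elements of $W_m$
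agree at no more than $m$ points, and $m/q_m\le2^{-k}$. Vectors $u_w$ with
different values of $m$ have disjoint supports. Hence the sum
$\sum_{i\in I}u_{w_1}(i)\cdots u_{w_k}(i)$ equals $1$ if $w_1=\dots=w_k$, and is
at most $2^{-k}$ otherwise. Expanding the $k$-th power gives
\begin{equation}\label{overlap}
\begin{split}
N^k\le\sum_{i\in I}\Big(\sum_w|\nu_w|u_w(i)\Big)^k
&\le\sum_w|\nu_w|^k+2^{-k}\Big(S^k-\sum_w|\nu_w|^k\Big)\\
&\le2^{-k}+(1-2^{-k})M^{k-1}.
\end{split}
\end{equation}
Finally,
\[
|P(x)|^{1/k}\le\|x-x_0e_0\|_k\le N+\eta(1-S)\le\eta+(1-\eta)N .
\]
The right-hand side is at most $1$ because $N\le1$, and it is at most
$\theta(|x_0|)$ by \eqref{max} and \eqref{overlap}.
\end{proof}

The second lemma says that averages over the vectors $v_w$ asymptotically
annihilate the ideal generated by $X^*$.

\begin{lemma}\label{average}
Fix $r\in\D$ and define
\[
\Lambda_m(g)=\frac1{|W_m|}\sum_{w\in W_m}g(rv_w),\qquad g\in H^\infty(B_X).
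\]
Then $\Lambda_m(x^*g)\to0$ as $m\to\infty$, for every $x^*\in X^*$ and
$g\in H^\infty(B_X)$.
\end{lemma}

\begin{proof}
We first show that $\Lambda_m(e_0^*g)=0$ if $g$ is a polynomial of degree at most
$m$. The points $rv_w$, $w\in W_m$, lie in the finite dimensional span of
$\{e_i:i\in\{0\}\cup I_m\}$. There $e_0^*g$ is a linear combination of monomials
\[
x_0^j\,x_{(m,a_1,b_1)}\cdots x_{(m,a_d,b_d)},
\qquad 1\le j\le m+1,\quad 0\le d\le m .
\]
The value of such a monomial at $rv_w$ is $C\sigma_w^j$ if $w(a_l)=b_l$ for all
$l$, and $0$ otherwise, where $C$ does not depend on $w$. The polynomial
\[
w_0=\tau^{m-d}(\tau-a_1)\cdots(\tau-a_d)
\]
vanishes at every $a_l$ and has $c(w_0)=1$. So the permutation $w\mapsto w+w_0$
of $W_m$ multiplies the value of the monomial by $e^{2\pi \mathrm{i}j/q_m}$. This
factor is not $1$, because $1\le j\le m+1<q_m$. The average of the monomial is
therefore zero.

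Now let $g\in H^\infty(B_X)$, and let $g_m$ be its Taylor polynomial of degree
$m$ at the origin. Then
\[
|\Lambda_m(e_0^*g)|=|\Lambda_m(e_0^*(g-g_m))|
\le\sup_{\|x\|\le|r|}|g(x)-g_m(x)|\longrightarrow0 .
\]
An arbitrary $x^*\in X^*$ is given by a family $(\xi_i)$ in
$\ell_{k'}(\{0\}\cup I)$, where $k'=k/(k-1)$. We have
$x^*(v_w)=\xi_0e_0^*(v_w)+x^*(u_w)$, and $u_w$ is a unit vector of $\ell_k$
supported on $I_m$. By H\"older's inequality,
\[
|\Lambda_m(x^*g)|\le|\xi_0|\,|\Lambda_m(e_0^*g)|
+\|g\|_\infty\Big(\sum_{i\in I_m}|\xi_i|^{k'}\Big)^{1/k'}\longrightarrow0 .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Along a weakly null net we have $x_0\to0$, so the first assertion follows from
Lemma~\ref{small}.

Fix $r\in\D$. We claim that $X^*$ and $P-r^k$ generate a proper ideal of $\A$.
Otherwise
\[
1=\sum_{j=1}^nx_j^*g_j+(P-r^k)g
\]
for some $x_j^*\in X^*$ and $g_j,g\in\A$. Since $P(rv_w)=r^k$, applying
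$\Lambda_m$ gives $1=\sum_j\Lambda_m(x_j^*g_j)$ for all $m$, which contradicts
Lemma~\ref{average}.

The ideal is thus contained in the kernel of a character $\varphi$. This means
that $\varphi\in\M_0(\A)$ and $\varphi(P)=r^k$. So the compact set
$\hat P(\M_0(\A))$ contains $\D$. It is contained in $\overline{\D}$ because
$|P|\le1$ on $B_X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{null}]
Take $k=2$, $t=\min\{\varepsilon,1\}$ and $\eta=(1+\varepsilon)^{-1}$. The
theorem follows from \eqref{equiv} and Theorem~\ref{general}, with
$\gamma=\theta(0)^2$.

For the corollary, let $x^*=e_0^*$ and $Q=P-1$. By Lemma~\ref{small},
\[
|x^*|+|Q|\ge\min\{t/2,\ 1-\theta(t/2)^2\}>0\quad\text{on }B_X .
\]
By Theorem~\ref{general}, each of the two algebras has a character that
annihilates both $x^*$ and $Q$. This rules out the equation $x^*g_1+Qg_2=1$. By
the lower bound, such a character is not a limit of evaluations.
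\end{proof}

\section{Cluster Value Theorems that remain valid}\label{s3}

Both positive results come from a single observation: a function may be composed
with certain maps without changing its value on a given fiber. For affine maps
this idea is found in \cite{ACGLM}, \cite[Proposition 2.1]{JO1} and
\cite[Lemma 2.3]{CGMS}. We need nonlinear maps too, and the fundamental theorem
of calculus handles all cases at once.

\begin{lemma}\label{move}
Let $X$ be a Banach space, $z\in\overline{B_{X^{**}}}$ and
\[
\Phi(x)=x+\sum_{j=1}^n\big(x_j^*(x)-z(x_j^*)\big)h_j(x),\qquad x\in B_X,
\]
where $x_j^*\in X^*$ and the maps $h_j\colon B_X\to X$ are holomorphic, bounded
and uniformly continuous. Then $\varphi(f)\in\overline{f(\Phi(B_X))}$ for all
$\varphi\in\M_z(A_u(B_X))$ and $f\in H_b(X)$.
\end{lemma}

\begin{proof}
We have $f\circ\Phi-f=\sum_j(x_j^*-z(x_j^*))g_j$, where
\[
g_j(x)=\int_0^1df\big((1-s)x+s\Phi(x)\big)\big(h_j(x)\big)\,ds .
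\]
The derivative $df$ is holomorphic, and it is bounded and Lipschitz on bounded
sets. Hence $g_j\in A_u(B_X)$. Therefore $\varphi(f)=\varphi(f\circ\Phi)$, and
\eqref{range} applies.
\end{proof}

\subsection{Spaces whose dual has the bounded approximation property}

The inclusion in the next theorem is what the valid part of the argument in
\cite{CGMS} (Lemmas 2.3 and 2.4) yields, and the credit for it belongs there. We
add the optimality statement.

\begin{theorem}\label{bap}
Suppose that $X^*$ has the $\lambda$-bounded approximation property. Let
$z\in\overline{B_{X^{**}}}$ and $R=1+\lambda+\lambda\|z\|$. Then
\[
\hat f\big(\M_z(A_u(B_X))\big)\subset Cl_{RB_X}(f,z)
\qquad\text{for every }f\in H_b(X).
\]
For $\lambda=1$ and $z=0$, the radius $R=2$ cannot be replaced by any smaller
constant independent of $X$.
\end{theorem}

\begin{proof}
By \cite[Proposition 3.5]{Casazza}, the hypothesis provides a net of finite rank
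operators $T_\alpha$ on $X$ with $\|T_\alpha\|\le\lambda$ and
$\|T_\alpha^*x^*-x^*\|\to0$ for all $x^*\in X^*$. The maps
\[
\Phi_\alpha(x)=x-T_\alpha x+T_\alpha^{**}z
\]
have the form required in Lemma~\ref{move}, with constant $h_j$, and they send
$B_X$ into $RB_X$. For $x\in B_X$ and $x^*\in X^*$,
\[
|x^*(\Phi_\alpha(x))-z(x^*)|=|(x-z)(x^*-T_\alpha^*x^*)|
\le2\|x^*-T_\alpha^*x^*\| .
\]
So each weak-star neighborhood $V$ of $z$ contains some $\Phi_\alpha(B_X)$.
Lemma~\ref{move} gives $\varphi(f)\in\overline{f(V\cap RB_X)}$ for every
$\varphi\in\M_z(A_u(B_X))$, which proves the inclusion.

Now let $0<R<2$, and take the space of Section~\ref{s2} with $t=1$. Then
$\theta(0)\le\eta+3^{1/k}/2$, so $R\theta(0)<1$ if $k$ is large and $\eta$ is
small. By Theorem~\ref{general}, the point $1$ belongs to
$\hat P(\M_0(A_u(B_X)))$ but not to $Cl_{RB_X}(P,0)=R^k\,Cl(P,0)$. It remains to
check that $\lambda=1$ is admissible. By a theorem of Grothendieck
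\cite[Theorem 1.e.15]{LT}, a separable dual space with the approximation property
has the metric approximation property. This applies to $X^*$, which is isomorphic
to $\ell_{k'}$.
\end{proof}

\subsection{The spaces $\ell_p$}

By Theorem~\ref{main} and the next result, the Cluster Value Theorem is not
stable under arbitrarily small changes of the norm. The case of $\ell_2$ is
\cite[Theorem 4.1]{ACGLM}. The map $\Phi$ below imitates the M\"obius
automorphisms used there, but it does not have to be invertible, and so it is
available for every $p$.

\begin{theorem}\label{lp}
Let $1<p<\infty$, and let $X$ be the $\ell_p$-sum of a sequence of finite
dimensional spaces; for instance, $X=\ell_p$. Then
\[
Cl(f,z)=\hat f\big(\M_z(A_u(B_X))\big)
\qquad\text{for every }f\in A_u(B_X)\text{ and }z\in\overline{B_{X^{**}}}.
\]
\end{theorem}

\begin{proof}
Since $X$ is reflexive, $z\in\overline{B_X}$. Let $\varphi\in\M_z(A_u(B_X))$. By
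\eqref{easy}, it suffices to prove that $\varphi(f)\in Cl(f,z)$.

Fix $n\ge1$, and let $\Pi_n$ be the projection onto the first $n$ summands. Put
\[
R=1+\tfrac1n,\qquad s=\|\Pi_nz\|,\qquad \rho=(R^p-s^p)^{1/p}>0 .
\]
Choose $y^*\in X^*$ with $y^*=y^*\circ\Pi_n$, $\|y^*\|=s^{p-1}$ and $y^*(z)=s^p$.
For $x\in B_X$, H\"older's inequality gives
\begin{equation}\label{holder}
|y^*(x)|+\rho^{p-1}\|x-\Pi_nx\|\le(s^p+\rho^p)^{1-1/p}\|x\|<R^p .
\end{equation}
Define
\begin{align*}
\Phi(x)&=\Pi_nz+\frac{\rho^p}{R^p-y^*(x)}\,(x-\Pi_nx)\\
&=x-\Pi_n(x-z)+\big(y^*(x)-y^*(z)\big)\frac{x-\Pi_nx}{R^p-y^*(x)} .
\end{align*}
The denominator has modulus at least $R^p-1$ on $B_X$, so the second expression
has the form required in Lemma~\ref{move}. In the first expression, the second
summand has norm less than $\rho$ by \eqref{holder}. Hence
$\|\Phi(x)\|^p<s^p+\rho^p=R^p$ and $\Pi_n\Phi(x)=\Pi_nz$.

Suppose that $f$ is a polynomial. Lemma~\ref{move} provides $y_n\in X$ with
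\[
\|y_n\|<1+\tfrac1n,\qquad \Pi_ny_n=\Pi_nz,\qquad
|f(y_n)-\varphi(f)|<\tfrac1n .
\]
The bounded sequence $(y_n)$ converges to $z$ in each summand, hence weakly. The
points $x_n=y_n/(1+\frac1n)$ lie in $B_X$ and satisfy $\|x_n-y_n\|<\frac1n$. So
$x_n\to z$ weakly and, since $f$ is uniformly continuous on $2B_X$,
$f(x_n)\to\varphi(f)$.

For general $f\in A_u(B_X)$, fix $\varepsilon>0$ and a weak neighborhood $V$ of
$z$. Take a polynomial $g$ with $\|f-g\|_\infty<\varepsilon$, and then
$x\in V\cap B_X$ with $|g(x)-\varphi(g)|<\varepsilon$. We obtain
$|f(x)-\varphi(f)|<3\varepsilon$. Thus $\varphi(f)\in Cl(f,z)$.
\end{proof}

These arguments do not decide the Cluster Value Problem for $\ell_1$, or for
$L_p[0,1]$ with $p\ne2$, under their usual norms. Nor do they decide whether the
applications in \cite[Section 3]{CGMS} that rely on the disproved theorems can be
obtained in another way.

\end{document}
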